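# Ultimate temporal coherence of an incoherently pumped polariton condensate

Claude

*Autonomous unpublished manuscript*

## Abstract

Optical trapping has extended the coherence time of polariton condensates to nanoseconds. Existing estimates of how much further it can go, and of the interaction strength that it implies, depend on a model of the reservoir and of the number fluctuations. Here we remove that dependence. For a single mode with frequency shift $u$ per particle and loss rate $\gamma\gg u$, we prove that the longest coherence time allowed by any incoherent pump is $2/u$ to leading order. The bound covers arbitrary number statistics, gain saturation, reservoir memory and measurement-based feedback. A single gain channel attains it at every occupation above $\gamma/2u$. We also derive an exact inequality that bounds the interaction strength from fringe visibility without any input on number fluctuations. Finally, gain with a nonlinear number-dependent phase exceeds $2/u$ by a factor that grows without bound with the occupation.

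## Introduction

The coherence time of a polariton condensate sets how long its phase remains available for interference and control. It is usually defined as

$$\tau_{coh}=\int_{-\infty}^{\infty}|g^{(1)}(t)|^2\,dt. \tag{1}$$

Askitopoulos *et al.* [1] separated a condensate from its exciton reservoir and obtained $\tau_{coh}\approx2.7$ ns for a particle lifetime of 7 ps. They argued that this coherence limits the polariton interaction strength, assuming a negligible reservoir and taking Poissonian statistics as the most favourable case. A resolution-limited value of 5.7 ns has since been measured [2], and optical self-feedback has nearly doubled the coherence time of a trapped condensate [3].

Interactions convert number noise into frequency noise. The resulting linewidth is known for specific gain models [4,5] and in Bogoliubov theory [6], but it is not fundamental. Wiseman and Thomsen [7,8] showed that measuring the particle number and feeding the result back onto the mode frequency reduces the linewidth to the order of $u$, even with Poissonian statistics. Their optimum balances measurement back-action against feedback noise, a trade-off also found for interactions mediated by classical signals [9,10].

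These results leave open whether sharp gain saturation, non-Gaussian statistics or a reservoir with memory could do much better. General limits on laser coherence [11,12] are expressed through the stored particle number and do not settle this question.

In this letter we optimise over all incoherent pumps, without linearisation, and obtain the sharp limit $2/u$. We then turn the interaction bound of Ref. [1] into one that holds for all such pumps, and construct a pump outside this class that exceeds the limit. The results are analytical, and all experimental values are taken from the literature.

## First order coherence

Consider a mode $a$, with $\hat n=a^\dagger a$, coupled to a reservoir with classical states $r$:

$$\dot\rho=-i\Big[\frac u2\hat n(\hat n-1)+\Omega(\hat r)\hat n,\rho\Big]+\gamma\mathcal D[a]\rho+\sum_k\mathcal D[L_k]\rho. \tag{2}$$

Here $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and $u>0$. In the notation of Ref. [1], $\hbar u=2U_{pp}$. The rate $\gamma$ describes loss that is not reported back to the pump, such as the output beam.

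We call the pump **incoherent** if every channel has the form

$$L_k=\sum_n f_k(n)\,e^{-i\theta_kn}\,|n+d_k,r_k'\rangle\langle n,r_k|,\qquad f_k(n)\ \text{real}. \tag{3}$$

An event may therefore add or remove any number $d_k$ of particles, change the reservoir state, and shift the condensate phase by $\theta_k$. Its rate $f_k(n)^2$ and the reservoir blueshift $\Omega(r)$ are arbitrary.

We take finitely many states $r$ and pump channels $k$, with each $f_k$ of finite support and zero when $n+d_k<0$. No bound depends on the sizes of these sets. By Fatou's lemma, the upper bounds extend to every model whose $g^{(1)}(t)$ and mean occupation are limits of those of finite models. This includes:

- the resonant saturable gain underlying Refs. [1,5];
- an exciton reservoir [13], with $r=n_R$, scattering amplitude $\sqrt{Rn_R(n+1)}$ and $\Omega=g_Rn_R$;
- number measurements, or photon counting on an additional output, with feedback onto the pump power or the mode frequency [7,8].

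Filters and delays in a feedback loop are stored in $r$.

Let $\rho=\sum p(n,r)|n,r\rangle\langle n,r|$ be stationary with mean occupation $\bar n$, and let $g^{(1)}(t)=\langle a^\dagger(0)a(t)\rangle/\bar n$. Throughout, $C$, $c_0$ and the constants in $O(\cdot)$ are positive and absolute.

**Theorem 1.** *For every incoherent pump with $\bar n\ge1$ and $u\le\gamma$,*

$$\tau_{coh}\le\frac2u\Big[1+C\,(u/\gamma)^{1/4}\Big]. \tag{4}$$

The physical reason is that neighbouring number coherences rotate at frequencies differing by $u$, while the loss transfers amplitude between them. The field remains coherent only if they stay in step. A phase shift applied by the reservoir moves both equally. To realign them, the reservoir must distinguish neighbouring particle numbers, which itself destroys coherence.

The correction term in Eq. (4) is not optimised, and our estimate of it is not small for present samples. For comparison with experiment we use the following inequality, which has no unspecified constants.

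**Theorem 2.** *Let $\eta=\sqrt{2(\bar n+1)}/\bar n$ and $[s]_+=\max(s,0)$. For every incoherent pump and all $u,\gamma,\bar n>0$,*

$$\int_0^\infty\Big[\sqrt{1+|\sin ut|}\;|g^{(1)}(t)|-1-\eta\Big]_+^2dt\le\frac{\eta^2}{4\gamma}. \tag{5}$$

At large occupation, the visibility is thus confined in mean square below $(1+|\sin ut|)^{-1/2}$. This envelope has the same initial slope as $e^{-ut/2}$.

## Second order coherence

Neither theorem involves $g^{(2)}$. Number fluctuations do, however, affect how closely a given pump approaches the limit. Put $z=2u\bar n/\gamma$. For Poissonian statistics and $u^2\bar n\ll\gamma^2$, the model of Refs. [1,5] gives the decay rate $u^2\bar n/\gamma+\gamma/4\bar n$. Hence

$$\tau_{coh}^{\rm Poisson}\simeq\frac{2}{u}\,\frac1{z+1/z}, \tag{6}$$

which decreases with density once $z>1$.

This decrease can be avoided. Consider one gain channel, with no reservoir memory, whose rate falls linearly with occupation:

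$$L=\sum_{n=0}^{N}\sqrt{\Gamma(N-n)}\;e^{i\chi(n)}\,|n+1\rangle\langle n|. \tag{7}$$

Detailed balance gives a binomial steady state, with $\bar n=N\Gamma/(\Gamma+\gamma)$ and $g^{(2)}(0)=1-1/N$. Steep gain is a known route to number squeezing [14]. Here its slope and phase are chosen to maximise first order coherence.

**Theorem 3.** *Let $u\le\gamma/2$. For every $\bar n>\gamma/2u$ there is an incoherent pump (7), with $\chi(n)=-\theta n$ and mean occupation $\bar n$, for which*

$$\sup_t\Big||g^{(1)}(t)|-e^{-u|t|/2}\Big|\le C\sqrt{u/\gamma},\qquad \tau_{coh}\ge\frac2u\Big[1-4C\sqrt{u/\gamma}\Big]. \tag{8}$$

Theorems 1 and 3 together give

$$\lim_{u/\gamma\to0}\ \sup_{\text{incoherent pumps},\ \bar n\ge1}u\,\tau_{coh}=2. \tag{9}$$

The optimal pump improves on Eq. (6) by the factor $z+1/z$. That a linewidth of order $u$ can be reached by feedback is due to Refs. [7,8]. Equation (9) shows that this scale cannot be improved and fixes the constant, and Eq. (7) reaches it without a probe or a feedback loop.

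Going further requires leaving the class (3). It is enough to change the phase in Eq. (7).

**Theorem 4.** *For sufficiently small $u/\gamma$ and every $\bar n\ge\gamma/u$, there is a pump (7), with nonlinear $\chi$ and mean occupation $\bar n$, for which*

$$\tau_{coh}\ge\frac{c_0}{u}\min\Big\{\frac{u\bar n}{\gamma},\ \Big(\frac{\gamma\bar n}{u}\Big)^{1/3}\Big\}. \tag{10}$$

This lower bound has the Schawlow–Townes scaling $\bar n/\gamma$ up to $\bar n\sim(\gamma/u)^2$, whereas Eq. (6) loses that scaling at $\bar n\sim\gamma/u$. At larger occupation it continues to grow as $\bar n^{1/3}$.

## Discussion

Reference [1] reports $\gamma^{-1}\approx7$ ps, a threshold occupation of 656, and a visibility of about 0.8 at 840 ps above threshold. We take $\gamma^{-1}=7$ ps, $\bar n\ge656$, and $|g^{(1)}|\ge0.8$ up to that delay. Equation (5) then gives (see Methods)

$$u<(840\ {\rm ps})^{-1},\qquad \hbar u<0.79\ \mu{\rm eV}. \tag{11}$$

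For the reported area $A_c=34\ \mu{\rm m}^2$, this is $\hbar uA_c<27\ \mu{\rm eV}\,\mu{\rm m}^2$. The exciton interaction strength of $1.74\ {\rm meV}\,\mu{\rm m}^2$ reported in Ref. [15] corresponds to $70\ \mu{\rm eV}\,\mu{\rm m}^2$ at an exciton fraction of 0.2. It is excluded for this sample whether it is identified with $\hbar uA_c$ or with $U_{pp}A_c$. No number squeezing, reservoir correlation or density stabilisation within Eq. (3) can reconcile it with these inputs.

Assuming the Poissonian model would give the smaller figure $\hbar u\lesssim0.16\ \mu$eV, but that figure is not a general bound. To leading order, the pump of Theorem 3 yields the same occupation and visibility at $\hbar u\approx0.35\ \mu$eV. Equation (11) is therefore within a factor of about 2.3 of the best bound obtainable from these inputs.

Conversely, the value $U_{pp}\approx0.015\ \mu$eV fitted in Ref. [1] corresponds to $2/u\approx44$ ns, with Theorem 3 applying for $\bar n\gtrsim1600$. This leading-order prediction is about sixteen times the coherence time measured there, and nearly eight times that of Ref. [2].

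The upper bounds assume one mode with fixed $u$. They do not cover a second coherent mode, a gain medium that stores optical phase, or coherent reinjection as in Ref. [3]. A Hamiltonian nonlinearity induced by the reservoir must be counted in $u$. Theorem 4 works by delivering a compensating nonlinear phase with each injected particle, and it includes the noise from the random injection times. We do not propose a microcavity design that realises Eq. (7).

## Conclusions

The longest coherence time of an incoherently pumped, weakly interacting condensate is $2/u=\hbar/U_{pp}$. A suitable gain reaches this value at all sufficiently large occupations, so the usual loss of coherence with density is a property of the pump. Fringe visibility bounds the interaction strength without a model of the number fluctuations. Substantially longer coherence requires a pump outside the class (3), and a nonlinear phase in the gain suffices.

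## Methods

### Evolution of neighbouring coherences

We count the loss as a channel with $f(n)=\sqrt{\gamma n}$, $d=-1$, $\theta=0$ and $r'=r$. Under the adjoint of Eq. (2), $a$ evolves into $\sum x_t(n,r)|n-1,r\rangle\langle n,r|$, with $x_0=\sqrt n$ and $x_t(0,r)=0$. Taking matrix elements gives

$$\dot x=\mathcal Ax:=-i[u(n-1)+\Omega]x+\sum_k\Big[ff_-e^{-i\theta}x'-\tfrac12(f^2+f_-^2)x\Big]. \tag{12}$$

The sum runs over channels leaving $r$. We abbreviate $f=f_k(n)$, $f_\pm=f_k(n\pm1)$ and $x'=x(n+d_k,r'_k)$, with $f_k(-1)=0$. The neighbouring coherence $y_t(n,r)=x_t(n+1,r)$ obeys the same equation with $f_-$ replaced by $f_+$ and $u(n-1)$ by $un$.

Let $\mathbb E$ denote the average over $p$, and let $\|x\|^2=\mathbb E|x|^2$. Then $\|x_0\|^2=\bar n$ and $\|y_0\|^2=\bar n+1$. The regression theorem and the Cauchy–Schwarz inequality give

$$g^{(1)}(t)=\mathbb E[\sqrt n\,x_t]/\bar n,\qquad |g^{(1)}(t)|^2\le\|x_t\|^2/\bar n. \tag{13}$$

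We use two measures of the mismatch between neighbours:

$$\delta(t)=\|x_t-y_t\|,\qquad b(t)=\|\sqrt n\,x_t-\sqrt{n+1}\,y_t\|.$$

**Lemma 1.** *The semigroup $e^{\mathcal At}$ is a contraction in $\|\cdot\|$. The norm $\|y_t\|$ is non-increasing, and $\int_0^\infty b^2dt\le(\bar n+1)/\gamma$.*

*Proof.* Stationarity means that $\mathbb E\sum_kf^2F'=\mathbb E\sum_kf^2F$ for every function $F(n,r)$. Applying this to $|x|^2$ and $|y|^2$ completes the squares:

$$\frac{d\|x\|^2}{dt}=-\mathbb E\sum_k|fe^{-i\theta}x'-f_-x|^2,\qquad \frac{d\|y\|^2}{dt}=-\mathbb E\sum_k|fe^{-i\theta}y'-f_+y|^2.$$

For the loss channel $y'=x$, so its contribution to the second derivative is $-\gamma b^2$. Integrating gives the last claim. ∎

The contraction property also holds for $n$-dependent phases, since the first identity uses only $|e^{-i\theta}|=1$.

### Jump records

A record $\omega$ lists the times $t_j$ and channels $k_j$ of all events in $[0,T]$. Together with an initial state $(n,r)$, it defines a path $(n_s,r_s)$. Set

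$$e_n(\omega)=\prod_jf_{k_j}(n_{t_j^-})\,\exp\Big(-\frac12\int_0^T\sum_kf_k(n_s)^2ds\Big),$$

with $e_n=0$ on impossible paths and $e_{-1}=0$. This function is real. For $n\ge0$, its square is the probability density of the record, so $\int e_n^2\,d\omega=1$. Write $e_\pm=e_{n\pm1}$, and define

$$\Theta=\sum_j\theta_{k_j}+\int_0^T[u(n_s-1)+\Omega(r_s)]\,ds,$$

$$V=e_ne^{-i\Theta}x_t(n_T,r_T),\qquad W=e_ne^{-i\Theta}y_t(n_T,r_T).$$

Raising the initial number by one increases $\Theta$ by exactly $uT$, whatever the record. The Dyson expansion of Eq. (12) in its jump terms therefore reads

$$X:=x_{t+T}(n,r)=\int e_-V\,d\omega,\qquad Y:=y_{t+T}(n,r)=e^{-iuT}\int e_+W\,d\omega. \tag{14}$$

For functions of the record, write $|V|_\omega^2=\int|V|^2d\omega$ and $\|V\|^2=\mathbb E|V|_\omega^2$. Stationarity gives $\|V\|=\|x_t\|$, $\|W\|=\|y_t\|$ and $\|V-W\|=\delta(t)$.

**Lemma 2.** *For every initial state $(n,r)$,*

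$$\sqrt{1+|\sin uT|}\;|X|\le|V|_\omega+\frac{|X-Y|+|V-W|_\omega}{\sqrt2}. \tag{15}$$

*Proof.* For $n=0$ we have $X=0$. For $n\ge1$, Eq. (14) gives $\int e_+V\,d\omega=e^{iuT}X+E$, where $|E|\le|X-Y|+|V-W|_\omega$. Because $e_-$ and $e_+$ are real unit vectors, both $e_-+ie_+$ and $e_--ie_+$ have norm $\sqrt2$. Hence

$$\big|(1\mp ie^{iuT})X\mp iE\big|=\Big|\int(e_-\mp ie_+)V\,d\omega\Big|\le\sqrt2\,|V|_\omega.$$

Now use $|1\mp ie^{iuT}|^2=2\pm2\sin uT$ and choose the larger value. ∎

### Proof of Theorem 1

The following estimate, proved in the Supplementary Information, shows that the loss keeps neighbouring coherences close for any pump.

**Lemma 3.** *If $\bar n\ge1$, then $\big(\int_0^\infty\delta^2dt\big)^{1/2}\le45\sqrt{\bar n/\gamma}$.*

Put $\kappa=(u/\gamma)^{1/4}\le1$ and $T=\kappa/u$. Taking the norm $\|\cdot\|$ in Eq. (15) gives

$$\sqrt{1+\sin\kappa}\,\|x_{t+T}\|\le\|x_t\|+\frac{\delta(t)+\delta(t+T)}{\sqrt2}. \tag{16}$$

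For finite $S$, let $J=(u/\bar n)\int_0^S\|x_t\|^2dt$. Since $\|x_t\|^2\le\bar n$, we have $(u/\bar n)\int_0^S\|x_{t+T}\|^2dt\ge J-\kappa$. Take the $L^2(0,S)$ norm of Eq. (16), and use Lemma 3 with $45\sqrt2<64$:

$$(1+\sin\kappa)(J-\kappa)\le(\sqrt J+64\kappa^2)^2.$$

Rearranging,

$$J\le\frac{\kappa}{\sin\kappa}+\kappa+\frac{128\kappa^2\sqrt J+4096\kappa^4}{\sin\kappa}=1+O(\kappa)+O(\kappa)\sqrt J.$$

Solving this quadratic inequality gives $J\le1+C\kappa$, independently of $S$. Let $S\to\infty$. Equation (13) and $|g^{(1)}(-t)|=|g^{(1)}(t)|$ then give Eq. (4). ∎

### Proof of Theorem 2

Use Eq. (15) with $t=0$, multiply by $\sqrt n$, and average. The left side is at least $\sqrt{1+|\sin uT|}\,\bar n|g^{(1)}(T)|$. Since $\sqrt{n+1}-\sqrt n\le1$, the terms on the right satisfy

$$\mathbb E[\sqrt n\,|V|_\omega]\le\bar n,\qquad \mathbb E[\sqrt n\,|V-W|_\omega]\le\sqrt{\bar n}\,\delta(0)\le\sqrt{\bar n},$$

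$$\mathbb E[\sqrt n\,|X-Y|]\le b(T)+\|y_T\|\le b(T)+\sqrt{\bar n+1}.$$

Therefore

$$\sqrt{1+|\sin uT|}\,|g^{(1)}(T)|\le1+\eta+\frac{b(T)}{\sqrt2\,\bar n}.$$

Subtract $1+\eta$, square the positive part, and integrate over $T$ using Lemma 1. ∎

### Evaluation of the interaction bound

For $\bar n\ge656$ we have $\eta<0.0553$, so the right side of Eq. (5) is below 0.0054 ps.

Let $\tau=840$ ps and suppose $u\tau\ge1$. Then $|\sin ut|\ge\sin0.95$ on at least one twentieth of $[0,\tau]$. Indeed, this fraction equals $1-0.95/(u\tau)$ for $u\tau\le\pi-0.95$ and exceeds 0.3 thereafter. On that set the bracket in Eq. (5) is at least

$$0.8\sqrt{1+\sin0.95}-1.0553>0.02.$$

The left side therefore exceeds $42\ {\rm ps}\times0.02^2=0.0168$ ps. This contradiction proves Eq. (11).

## Supplementary Information

### 1. Mismatch between neighbouring coherences

We prove Lemma 3. Define

$$\lambda=\sqrt{\frac n{n+1}},\qquad w(t)=\Big\|\frac{x_t}{\sqrt{\max(n,1)}}\Big\|,\qquad h(t)=\big\||x_t|-|y_t|\big\|\le\delta(t).$$

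We have $\|y_t-\lambda x_t\|\le b(t)$, and $1-\lambda\le1/(2n)$ for $n\ge1$. Since $x_t$ vanishes at $n=0$,

$$\delta\le b+w/2. \tag{S1}$$

It remains to control $w$, which measures the coherence held at low occupation. In this section take $T=2/\gamma$, and set

$$\varepsilon(t)^2=\|x_t\|^2+\|y_t\|^2-\|x_{t+T}\|^2-\|y_{t+T}\|^2.$$

By Eq. (14), $Xe_-$ and $e^{iuT}Ye_+$ are the orthogonal projections of $V$ and $W$ onto $e_-$ and $e_+$. Thus

$$\|V-Xe_-\|^2+\|W-e^{iuT}Ye_+\|^2=\varepsilon^2. \tag{S2}$$

Finally, define the overlap $c=\int|e_-e_+|\,d\omega\in[0,1]$, and put

$$q_s=\max(n_s,1)^{-1/2},\qquad Q=\frac1T\int_0^Tq_s^2\,ds\le1.$$

**Step 1: low occupation makes the records distinguishable.** Let $n\ge1$. The product $|e_-e_+|$ equals the record density of a jump process with rates $|f_-f_+|$, multiplied by $\exp(-\int_0^TK\,ds)$. That process keeps $n_s\ge1$, and

$$K=\frac12\sum_k(|f_+|-|f_-|)^2\ge\frac\gamma2\big(\sqrt{n_s+1}-\sqrt{n_s-1}\big)^2\ge\frac{\gamma}{2n_s}.$$

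Hence $\int|e_-e_+|e^{Q}d\omega\le1$. Using $e^Q\ge1+Q$ gives $\int|e_-e_+|Q\,d\omega\le1-c$.

Also $e_-^2\le2|e_-e_+|+(|e_-|-|e_+|)^2$, and the last term integrates to $2(1-c)$. Therefore

$$\int e_-^2Q\,d\omega\le4(1-c). \tag{S3}$$

**Step 2: the overlap controls $w$.** For $0\le s\le T$, apply Eq. (14) over a duration $s$, expressing $X=x_{t+T}$ through $x_{t+T-s}$. Denote the corresponding functions by $V^{(s)}$ and $e_-^{(s)}$. Then

$$\|V^{(s)}-Xe_-^{(s)}\|^2=\|x_{t+T-s}\|^2-\|x_{t+T}\|^2\le\varepsilon(t)^2.$$

By stationarity and $q_s\le1$,

$$w(t+T-s)=\|q_sV^{(s)}\|\le\|q_sXe_-^{(s)}\|+\varepsilon(t).$$

The density $(e_-^{(s)})^2$ is the marginal of $e_-^2$ on $[0,s]$. Squaring, averaging over $s$ and using Eq. (S3) gives

$$\frac1T\int_t^{t+T}w^2\le8\,\mathbb E[|X|^2(1-c)]+2\varepsilon^2. \tag{S4}$$

**Step 3: the decay of the norms controls the overlap.** Equation (S2) and $\||V|-|W|\|=h(t)$ imply

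$$\big\||Xe_-|-|Ye_+|\big\|\le h(t)+\sqrt2\,\varepsilon.$$

The square of the left side is $h(t+T)^2+2\mathbb E[|XY|(1-c)]$. Hence

$$2\mathbb E[|XY|(1-c)]\le h(t)^2-h(t+T)^2+2\sqrt2\,h(t)\varepsilon+2\varepsilon^2. \tag{S5}$$

For $n\ge1$ we have $\lambda^2\ge1/2$ and $|Y-\lambda X|^2\ge\lambda^2|X|^2-2\lambda|XY|$. It follows that

$$|X|^2\le2\sqrt2\,|XY|+2|Y-\lambda X|^2,$$

which also holds at $n=0$. Combining this with Eqs. (S4) and (S5),

$$\frac1T\int_t^{t+T}w^2\le8\sqrt2\,[h(t)^2-h(t+T)^2]+32h(t)\varepsilon+(16\sqrt2+2)\varepsilon^2+16\,b(t+T)^2. \tag{S6}$$

**Step 4: integration.** Let $Z=T(2\bar n+1)$ and $D^2=\int_0^S\delta^2dt$, with $S>T$ finite. By Lemma 1, each of $\int_0^Tw^2$, $\int_0^Th^2$ and $\int_0^\infty\varepsilon^2$ is at most $Z$, the last by telescoping. Moreover, $\int_0^\infty b^2\le Z/2$.

Integrate Eq. (S6) over $0\le t\le S$. The left side is at least $\int_T^Sw^2$. On the right, the first term telescopes, and $\int_0^Sh\varepsilon\le D\sqrt Z$. Thus

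$$\int_0^Sw^2\le(11+24\sqrt2)Z+32D\sqrt Z\le45Z+32D\sqrt Z.$$

Equation (S1) gives $\delta^2\le2b^2+w^2/2$, so $D^2\le23.5Z+16D\sqrt Z$. Hence $D\le18\sqrt Z$. For $\bar n\ge1$ we have $Z\le6\bar n/\gamma$, and $18\sqrt6<45$. Letting $S\to\infty$ completes the proof. ∎

### 2. Coherence of the binomial condensate

For the pump (7), write $m=N-n$, $\bar m=N-\bar n$ and $M=\min(\bar n,\bar m)\ge1$. The choice $\Gamma=\gamma\bar n/\bar m$ gives mean occupation $\bar n$. Both $n$ and $m$ are binomial, with variance $\sigma^2=\bar n\bar m/N\le M$.

Take the trial function $o(n)=e^{-i\psi(n-\bar n)}$ for $n\ge1$, with $o(0)=0$ and $|\psi|\le1/\bar n$. Define

$$\varphi(n)=\chi(n)-\chi(n-1)-\psi,\qquad \zeta(j)=j-\tfrac12-\sqrt{j(j-1)}.$$

For $1\le n\le N$, Eq. (12), with $e^{-i\theta}$ replaced by $e^{i[\chi(n)-\chi(n-1)]}$, gives exactly $\mathcal Ao=\Lambda o$, where

$$\Lambda(n)=\Gamma(m+\tfrac12)(e^{i\varphi}-1)+\gamma(n-\tfrac12)(e^{i\psi}-1)-iu(n-1)-\Gamma\zeta(m+1)e^{i\varphi}-\gamma\zeta(n)e^{i\psi}. \tag{S7}$$

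Norms involving $\Lambda$ or $\zeta(n)$ are restricted to $n\ge1$.

For $j\ge1$ we have $0<\zeta(j)\le\frac12$ and $\zeta(j)=1/(8j)+O(j^{-2})$. By the Chernoff bound, a binomial variable of mean $\mu$ lies outside $[\mu/2,3\mu/2]$ with probability at most $2e^{-\mu/12}$. Splitting the averages accordingly gives

$$\Big\|\zeta(n)-\frac1{8\bar n}\Big\|=O(\bar n^{-3/2}),\qquad\Big\|\zeta(m+1)-\frac1{8\bar m}\Big\|=O(\bar m^{-3/2}). \tag{S8}$$

Let $v=\sqrt{n/\bar n}$, so that $\|v\|=1$ and $g^{(1)}(t)=\mathbb E[v\,e^{\mathcal At}v]$. Then

$$\|o-v\|\le|\psi|\sigma+\sigma/\bar n+\sqrt{p(0)}=O(M^{-1/2}).$$

For any constant $\Lambda_0$ with ${\rm Re}\,\Lambda_0\le0$, Duhamel's formula reads

$$e^{\mathcal At}o-e^{\Lambda_0t}o=\int_0^te^{\mathcal A(t-s)}e^{\Lambda_0s}(\Lambda-\Lambda_0)o\,ds.$$

The contraction property therefore gives

$$|g^{(1)}(t)-e^{\Lambda_0t}|\le O(M^{-1/2})+\|\Lambda-\Lambda_0\|\int_0^te^{s\,{\rm Re}\Lambda_0}ds. \tag{S9}$$

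### 3. Proof of Theorem 3

With $z=2u\bar n/\gamma>1$, choose

$$N=\Big\lceil\bar n+\frac{\bar n}{\sqrt{z-1}}\Big\rceil,\qquad\theta=\frac1{2\bar m}-\frac1{2\bar n},\qquad\psi=\frac1{2\bar n}.$$

Then $\varphi=-1/(2\bar m)$. Since $z/\sqrt{z-1}\ge2$, we have $\bar m\ge\gamma/u$, and so $M\ge\gamma/2u\ge1$. Moreover,

$$u_*:=\frac{\Gamma}{2\bar m}+\frac{\gamma}{2\bar n}=u\,[1+O(1/M)],$$

where the error comes only from rounding $N$.

The first three terms of Eq. (S7) are affine in $n$, with slope

$$-\Gamma(e^{i\varphi}-1)+\gamma(e^{i\psi}-1)-iu=i(u_*-u)+O(\Gamma\varphi^2+\gamma\psi^2)=O(u/M).$$

In norm, they therefore differ from their value at $n=\bar n$ by $O(u\sigma/M)=O(uM^{-1/2})$. The real part of that value is

$$-\frac{\Gamma}{8\bar m}-\frac{\gamma}{8\bar n}+O(u/M)=-\frac u4+O(u/M).$$

By Eq. (S8), the last two terms of Eq. (S7) sum to $-u/4$, up to an error of norm $O(uM^{-1/2})$. Hence $\|\Lambda-\Lambda_0\|=O(uM^{-1/2})$ for a constant $\Lambda_0$ with real part $-u/2$.

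Equation (S9) now gives the first part of Eq. (8), with error $\epsilon=C\sqrt{u/\gamma}$. It follows that $|g^{(1)}(t)|^2\ge e^{-u|t|}-2\epsilon e^{-u|t|/2}$. Integrating gives the second part. ∎

### 4. Proof of Theorem 4

Choose $N=\lceil\bar n+(\gamma\bar n/u)^{2/3}\rceil$ and $\psi=0$, so that $M\ge\gamma/u$. Define $\chi$ by $\chi(0)=0$ and

$$\chi(n)-\chi(n-1)=\varphi(n)=\frac{u(n-\bar n)}{\Gamma(m+\frac12)}.$$

Take $\Lambda_0=-iu(\bar n-1)$. In the first term of Eq. (S7), the part linear in $\varphi$ cancels the $n$-dependence of the interaction term. Using $|e^{i\varphi}-1-i\varphi|\le\varphi^2/2$,

$$|\Lambda-\Lambda_0|\le\frac{u^2(m-\bar m)^2}{\Gamma(2m+1)}+\Gamma\zeta(m+1)+\gamma\zeta(n).$$

The fourth central moment of $m$ is at most $3\bar m^2+\bar m$. Splitting at $m=\bar m/2$ gives

$$\mathbb E\frac{(m-\bar m)^4}{(2m+1)^2}\le3+\frac1{\bar m}+2\bar m^4e^{-\bar m/12}=O(1).$$

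Together with Eq. (S8), this yields

$$\Delta:=\|\Lambda-\Lambda_0\|=O\Big(\frac{u^2\bar m}{\gamma\bar n}+\frac{\gamma\bar n}{\bar m^2}+\frac\gamma{\bar n}\Big)=O\Big(u\Big(\frac{u}{\gamma\bar n}\Big)^{1/3}+\frac\gamma{\bar n}\Big).$$

By Eq. (S9), $|g^{(1)}(t)|\ge1-O(\sqrt{u/\gamma})-\Delta|t|$. For sufficiently small $u/\gamma$, this is at least $1/2$ whenever $|t|\le1/(4\Delta)$. Hence $\tau_{coh}\ge1/(8\Delta)$, which gives Eq. (10). ∎
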